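\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\lleq}{\preccurlyeq}

\begin{document}

\title{Zero weights and the smooth locus of affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
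We give a short proof of the theorem, conjectured by Haines--Richarz, that a Schubert variety in the twisted affine Grassmannian of an absolutely special vertex is singular everywhere outside its open orbit. At a torus fixed point of the boundary, any tangent vector normal to the orbit forces, by $\mathfrak{sl}_2$-theory, a tangent vector of weight zero. The argument uses neither minimal degenerations nor curves in the Schubert variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schubert variety is smooth along its open orbit, and deciding at which other points it is smooth is usually a delicate combinatorial matter. For the affine Grassmannian of a split group in characteristic zero there are no other such points, by a theorem of Evens--Mirkovi\'c \cite{EM}; a second proof is due to Malkin--Ostrik--Vybornov \cite{MOV}. The same question for the twisted affine Grassmannians of \cite{PR} arises in the classification of Shimura varieties with good reduction \cite{HPR}. Here the answer depends on the choice of a special vertex in the building: Richarz found smooth Schubert varieties with non-empty boundary for odd ramified unitary groups \cite[Proposition 4.16]{Arz}. Haines--Richarz conjectured that the split answer persists when the vertex is absolutely special \cite[Conjecture 5.4]{HR}.

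This conjecture is now a theorem, and the purpose of this note is to give a simpler proof of it. Let $G$ be any connected reductive group over $F=\bbC(\!(t)\!)$, let $\fks$ be a special vertex of its building with parahoric group scheme $\calG$, and put $\Gr_\calG=LG/L^+\calG$. Choose a maximal split torus $S$ whose apartment contains $\fks$, and a Borel subgroup $B$ containing the centralizer $T$ of $S$. Write $I$ for the absolute Galois group of $F$. A dominant $\mu\in X_*(T)_I^+$ determines an $L^+\calG$-orbit $\Gr_{\calG,\mu}$, whose reduced closure is the Schubert variety $\Gr_{\calG,\lleq\mu}$.

\begin{thm}\label{thm: intro}
If $\fks$ is absolutely special, then for every $\mu\in X_*(T)_I^+$ the smooth locus of $\Gr_{\calG,\lleq\mu}$ equals $\Gr_{\calG,\mu}$.
\end{thm}

The theorem was first obtained by Besson--Hong \cite{BH}, who extended Zhu's duality between Demazure modules and torus fixed point schemes \cite{Zhu}, and relied on Richarz's thesis for the odd unitary groups. Pappas--Zhou \cite{PZ} then gave two uniform proofs. Both begin by reducing to a minimal degeneration $\mu\rightsquigarrow\lambda$. The first counts curves through $t^\lambda$, following Stembridge's classification \cite{St} case by case. The second is the shortest earlier proof that we know, and the closest to ours. It takes from \cite{St} that $\mu-\lambda$ is a coroot of the \'echelonnage root system, uses this coroot to construct a curve in the Schubert variety, and conjugates the tangent vector of the curve, by a matrix calculation in $\mathrm{SL}_2$ or $\mathrm{SU}_3$, to get a component along the Cartan subalgebra. Such a component cannot occur at a smooth point, since the torus fixed points are isolated.

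We keep this last criterion, which goes back to \cite{Zhu} and \cite{BH}, and we owe to \cite{PZ} the idea of reaching the Cartan subalgebra by means of an opposite root group. What we add is that no tangent vector has to be constructed. At a boundary point the tangent space is larger than that of the orbit for dimension reasons alone, and \emph{any} weight vector normal to the orbit will do. This removes the minimal degenerations, the curves and the matrix calculations. We also make no use of the closure relations or dimensions of the orbits, of the \'echelonnage root system, or of a comparison with the Schubert varieties of the adjoint group.

For split $G$ the idea can be seen in a few lines. In terms of a Chevalley basis, a weight vector at $t^\lambda$ which is not tangent to the orbit either has weight zero already, or has the form $cX_\alpha$, where $c\in F$ has valuation less than $r=\min(0,\langle\lambda,\alpha\rangle)$. The element $t^{-r}X_{-\alpha}$ lies in the Lie algebra of the stabilizer of $t^\lambda$ in $L^+\calG$, so it acts on the tangent space of the Schubert variety. The bracket
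\[
[cX_\alpha,\,t^{-r}X_{-\alpha}]=ct^{-r}H_\alpha
\]
has a pole, and so is a non-zero tangent vector of weight zero. In general we replace this bracket by a power of a lowering operator in the reductive quotient of $\calG$. The hypothesis on $\fks$ is used once, to ensure that every root of $G$ is an \emph{integral} multiple of a root of this quotient.

Section 2 recalls the standard Bruhat--Tits theory that we need and proves the statements about roots and lowering operators. Section 3 contains the fixed point criterion. In Section 4 we prove the theorem and illustrate it with the ramified triality.

\section{Roots and weights at a special vertex}

\subsection{}\label{para: notation}
We keep the notation of the introduction and put $\calO=\bbC[\![t]\!]$. By Steinberg's theorem $G$ is quasi-split, so $T$ is a maximal torus. Let $U$ be the unipotent radical of $B$, let $\Phi\subset X^*(S)$ be the relative root system, and let $\calA$ be the apartment of $S$. An affine root $\psi$ is an affine function on $\calA$; it has a gradient $a\in\Phi$, and determines a subgroup $U_\psi$ of the root group $U_a(F)$. The group $T(F)$ acts on $\calA$ by translations, and these permute the affine roots.

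Let $S_0=\mathrm{Hom}(X^*(S),\bbC^\times)\subset S(F)$ be the complex torus of constant points of $S$. All \emph{weights} below are weights of $S_0$. We view $\fkg=\Lie G$ as a complex vector space. Its weights lie in $\Phi\cup\{0\}$, its zero weight space is $\Lie T$, and each $S_0$-stable subspace of $\fkg$ is the direct sum of its weight spaces.

For a special vertex $\fks\in\calA$ with parahoric group scheme $\calG_\fks$, we put
\[
K_\fks=\calG_\fks(\calO)\subset G(F),\qquad \Lambda_\fks=\Lie\calG_\fks\subset\fkg,
\]
and write $M_\fks$ for the maximal reductive quotient of the special fibre of $\calG_\fks$. Let $\Phi_\fks\subset\Phi$ be the set of gradients of the affine roots that vanish at $\fks$. To say that $\fks$ is special means that every element of $\Phi$ is proportional to an element of $\Phi_\fks$. We use the following facts; see \cite[3.1.1, 3.3.2, 3.3.3, 3.5.1]{Ti} and \cite[\S4.6]{BT}.
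\begin{enumerate}
\item The group $K_\fks$ contains $S_0$, which maps isomorphically onto a maximal torus of $M_\fks$. The root system of $M_\fks$ is $\Phi_\fks$.
\item If $\psi(\fks)\geq0$, then $U_\psi\subset K_\fks$. If $\psi(\fks)=0$, then the image of $U_\psi$ in $M_\fks$ is the root subgroup attached to the gradient of $\psi$.
\item (Cartan and Iwasawa decompositions.) $G(F)=K_\fks T(F)K_\fks=U(F)T(F)K_\fks$.
\end{enumerate}
In \cite{Ti}, (3) is stated for the full fixer of $\fks$. This is the product of $K_\fks$ with a subgroup of $T(F)$, so the two versions are equivalent.

\subsection{}
Write $G_{\mathrm{ad}}=\prod_i\mathrm{Res}_{F_i/F}G_i$, with each $G_i$ adjoint and absolutely simple over a finite extension $F_i$ of $F$. The apartment $\calA$, with its affine roots, is the product of the corresponding apartments for the $G_i$. We use the definition of \cite[Definition 5.1]{HR} in the corrected form given in \cite{PZ}.

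\begin{definition}
A special vertex $\fks=(\fks_i)$ is \emph{absolutely special} if each $\fks_i$ remains special over the minimal splitting field of $G_i$.
\end{definition}

\begin{prop}\label{prop: roots}
If $\fks$ is absolutely special, then every element of $\Phi$ has the form $ma$ with $a\in\Phi_\fks$ and $m\in\{1,2\}$.
\end{prop}

\begin{proof}
The claim only concerns affine roots, so we may assume that $G$ is adjoint and absolutely simple. As $\fks$ is special, it is enough to show that $a\in\Phi_\fks$ whenever $a$ and $2a$ both lie in $\Phi$. Such a root exists only if $G$ is an odd unitary group, whose minimal splitting field $F'$ is quadratic over $F$. Give $t$ valuation $1$, and take as origin of $\calA$ the point defined by a Galois stable pinning. Choose an absolute root $\alpha$ restricting to $a$. The affine roots of $G_{F'}$ with gradient $\alpha$ are the functions in $\alpha+\frac12\bbZ$, and those of $G$ with gradient $a$ are the functions in $a+\frac12\bbZ$; see \cite[4.2.21]{BT} or \cite[1.15]{Ti}. Since $\fks$ is special over $F'$, we have $a(\fks)=\alpha(\fks)\in\frac12\bbZ$. So $a-a(\fks)$ is an affine root, and it vanishes at $\fks$.
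\end{proof}

\subsection{}
The next statement, which holds at every special vertex $\fks$, is our source of zero weights.

\begin{prop}\label{prop: lowering}
Let $\psi$ be an affine root with gradient $-a$ which vanishes at $\fks$. Let $V$ be a complex subspace of $\fkg$ which contains $\Lambda_\fks$ and is stable under $S_0$ and $U_\psi$. If $V\smallsetminus\Lambda_\fks$ contains a vector of weight $ma$ for some integer $m\geq0$, then it contains a vector of weight zero.
\end{prop}

\begin{proof}
Choose $n\geq1$ such that the given vector lies in $t^{-n}\Lambda_\fks$, and put
\[
W=(V\cap t^{-n}\Lambda_\fks)/\Lambda_\fks\ \subset\ E=t^{-n}\Lambda_\fks/\Lambda_\fks .
\]
Then $ma$ is a weight of $W$, and we must show that $0$ is one too. The group $K_\fks$ acts on the finite-dimensional space $E$ through the complex algebraic group $\calG_\fks(\calO/t^n)$, which is an extension of $M_\fks$ by a unipotent group. So if $(E_j)$ is a composition series of $E$, each $E_j/E_{j-1}$ is a representation of $M_\fks$. Let $W_j$ be the image of $W\cap E_j$ in $E_j/E_{j-1}$. We have $W\cong\bigoplus_jW_j$ as representations of $S_0$, so some $W_j$ contains a vector $w\neq0$ of weight $ma$.

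Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\Lie M_\fks$ attached to the root $a$. By \S\ref{para: notation}(2), $W_j$ is stable under the root subgroup of $M_\fks$ for $-a$, hence under $f$. Now $hw=2mw$, and in a finite-dimensional $\mathfrak{sl}_2$-module $f^m$ is injective on the $2m$-eigenspace of $h$. Thus $f^mw$ is a non-zero vector of weight zero in $W_j$.
\end{proof}

\section{Fixed points in twisted affine Grassmannians}

\subsection{}\label{para: Gr}
Fix a special vertex $\fks$, and abbreviate $\calG=\calG_\fks$, $K=K_\fks$ and $\Lambda=\Lambda_\fks$. The quotient $\Gr_\calG$ is a separated ind-scheme of ind-finite type, and $LG\to\Gr_\calG$ has sections \'etale locally \cite[Theorem 1.4]{PR}. The Kottwitz homomorphism identifies $T(F)/(T(F)\cap K)$ with $X_*(T)_I$. For $\lambda\in X_*(T)_I$, not necessarily dominant, we choose a representative $t^\lambda\in T(F)$ and write $x_\lambda$ for its image in $\Gr_\calG(\bbC)=G(F)/K$. Each $x_\lambda$ is fixed by $S_0$, and by the Cartan decomposition every $L^+\calG$-orbit contains some $x_\lambda$.

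The orbit $\Gr_{\calG,\mu}$ of $x_\mu$ is smooth, and is open and dense in the irreducible variety $\Gr_{\calG,\lleq\mu}$. The other orbits in $\Gr_{\calG,\lleq\mu}$ therefore have smaller dimension.

The stabilizer of $x_\lambda$ in $G(F)$ is $K'=t^\lambda Kt^{-\lambda}$; put $\Lambda'=\Ad(t^\lambda)\Lambda$. Since $\Gr_\calG(\bbC[\epsilon])=G(F[\epsilon])/\calG(\calO[\epsilon])$ for $\epsilon^2=0$, the map $\xi\mapsto(1+\epsilon\xi)x_\lambda$ gives an isomorphism
\begin{equation}\label{eqn: tangent}
\fkg/\Lambda'\xrightarrow{\ \sim\ }T_{x_\lambda}\Gr_\calG .
\end{equation}
Under this isomorphism $K'$ acts by the adjoint action, and $(\Lambda+\Lambda')/\Lambda'$ is the tangent space of the $L^+\calG$-orbit of $x_\lambda$.

\subsection{}
We now recall, with its proof, the criterion used in \cite{Zhu}, \cite{BH} and \cite{PZ}. It rests on the following standard fact (\cite{Iv}, see also \cite[Proposition A.8.10]{CGP}): if a torus acts on a smooth complex variety $Y$, then the fixed locus is smooth, and its tangent space at a point $y$ is the zero weight space of $T_yY$.

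\begin{prop}\label{prop: fixed}
If $x_\lambda$ is a smooth point of $X=\Gr_{\calG,\lleq\mu}$, then $0$ is not a weight of $T_{x_\lambda}X$.
\end{prop}

\begin{proof}
Applying the fact above to the smooth locus of $X$, we see that it suffices to show that $S_0$ has only countably many fixed points in $\Gr_\calG(\bbC)$. Let $y$ be one of them. By the Iwasawa decomposition, $y=ux_\nu$ with $u\in U(F)$ and $\nu\in X_*(T)_I$. Choose $\chi\in X_*(S)$ pairing positively with all roots in $U$. The map $z\mapsto\chi(z)u\chi(z)^{-1}$ extends to a morphism $\bbA^1_F\to U$ with value $1$ at $z=0$, and this defines a morphism $\bbA^1_\bbC\to LU$. For $z\in\bbC^\times$ we have
\[
y=\chi(z)y=\chi(z)u\chi(z)^{-1}x_\nu .
\]
Letting $z$ tend to $0$ gives $y=x_\nu$, and $X_*(T)_I$ is countable.
\end{proof}

\section{Tangent spaces along the boundary}

\subsection{}
We now assume that $\fks$ is absolutely special.

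\begin{prop}\label{prop: zero weight}
Let $X=\Gr_{\calG,\lleq\mu}$, and suppose that $x_\lambda\in X\smallsetminus\Gr_{\calG,\mu}$. Then $0$ is a weight of $T_{x_\lambda}X$.
\end{prop}

\begin{proof}
Put $\fks'=t^\lambda\fks$. This is a special vertex of $\calA$, and in the notation of \S\ref{para: Gr} we have $K'=K_{\fks'}$ and $\Lambda'=\Lambda_{\fks'}$. Using \eqref{eqn: tangent}, write $T_{x_\lambda}X=V/\Lambda'$ with $V\subset\fkg$. We must find a vector of weight zero in $V\smallsetminus\Lambda'$. It is enough to find one in $V\smallsetminus\Lambda$, because $t^\lambda$ acts trivially on $\Lie T$, so that $\Lambda$ and $\Lambda'$ have the same zero weight space.

The group $K\cap K'$ preserves $X$ and fixes $x_\lambda$, so it preserves $V$. The orbit of $x_\lambda$ lies in $X$, and its dimension is less than $\dim X\leq\dim T_{x_\lambda}X$. Hence
\[
\Lambda+\Lambda'\subsetneq V .
\]
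Choose a weight vector $v\in V$ outside $\Lambda+\Lambda'$. If its weight is zero we are done. Otherwise, by Proposition \ref{prop: roots}, its weight is $ma$ with $a\in\Phi_\fks$ and $m\in\{1,2\}$.

Let $\psi$ be the affine root with gradient $-a$ that vanishes at $\fks$. Its translate $\psi'$ under $t^\lambda$ is an affine root with the same gradient, and vanishes at $\fks'$. Since $\psi-\psi'$ is constant, $\psi(\fks')=-\psi'(\fks)$. So one of these two numbers is non-negative.

If $\psi(\fks')\geq0$, then $U_\psi\subset K\cap K'$ by \S\ref{para: notation}(2), so $U_\psi$ preserves $V$. As $v\notin\Lambda$, Proposition \ref{prop: lowering} for $(\fks,\psi)$ gives a vector of weight zero in $V\smallsetminus\Lambda$. If $\psi'(\fks)\geq0$, then in the same way $U_{\psi'}$ preserves $V$. As $v\notin\Lambda'$, Proposition \ref{prop: lowering} for $(\fks',\psi')$ gives a vector of weight zero in $V\smallsetminus\Lambda'$.
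\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro}]
The smooth locus of $\Gr_{\calG,\lleq\mu}$ is stable under $L^+\calG$ and contains $\Gr_{\calG,\mu}$. Any other orbit in $\Gr_{\calG,\lleq\mu}$ contains a point $x_\lambda$, and this point is singular by Propositions \ref{prop: fixed} and \ref{prop: zero weight}.
\end{proof}

\begin{remark}
Suppose that $G=\mathrm{PU}_{2n+1}$ and that $\fks$ is special but not absolutely special, as in Richarz's example. Then $\Phi$ has type $BC_n$ and $\Phi_\fks$ has type $C_n$, so Proposition \ref{prop: roots} fails. A shortest root of $G$ has the form $\frac12a$ with $a\in\Phi_\fks$, and the lowering operator for $a$ carries the weight $\frac12a$ to $-\frac12a$ without passing through zero. Nothing else in the proof depends on the choice of special vertex.
\end{remark}

\subsection{Example: the ramified triality}
Let $G$ be the adjoint group of type $^3D_4$ and let $\mu$ be quasi-minuscule, so that $X=\Gr_{\calG,\lleq\mu}$ is the union of $\Gr_{\calG,\mu}$ and the base point $x_0$. Haines--Richarz \cite[\S8]{HR} showed by explicit calculation that $X$ is singular. In this case our argument takes the following form. The space $T_{x_0}X$ is a non-zero representation of $K$, and any irreducible subrepresentation factors through $M_\fks$, which has type $G_2$. Every irreducible representation of $G_2$ has a zero weight, so $x_0$ is singular by Proposition \ref{prop: fixed}.

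\end{document}
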